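\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand\sue{\subseteq}
\newcommand\op{^{op}}
\newcommand\Fi{\mathsf{Filt}}
\newcommand\Idl{\mathsf{Idl}}
\newcommand\SE{\mathsf{SE}}
\newcommand\Ex{\mathsf{E}}
\newcommand\R{\mathsf{R}}
\newcommand\SO{\mathsf{SO}}
\newcommand\CP{\mathsf{CP}}
\newcommand\J{\mathcal{J}}
\newcommand\F{\mathcal{F}}
\newcommand\D{\mathcal{D}}
\newcommand\N{\mathcal{N}}
\newcommand\Sl{\mathcal{S}}
\newcommand\So{\Sl_o}
\newcommand\Sb{\Sl_b}
\newcommand\Sc{\Sl_c}
\newcommand\Sk{\Sl_k}
\newcommand\Ssp{\Sl_{sp}}
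\newcommand\os{\mathfrak{o}}
\newcommand\cs{\mathfrak{c}}
\newcommand\bs{\mathfrak{b}}
\newcommand\fit{\mathtt{fit}}
\newcommand\stf{\mathsf{fi}}
\newcommand\rk{\mathsf{rk}}
\newcommand\dn{\mathord{\downarrow}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title{Filter extensions of frames:\\ classification and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Abstract.}
Jakl and Suarez proved that several classes of filters of a frame $L$ form a diagram of coframes and subcolocale inclusions, and described these classes by sublocales. We prove a sharp form of their theorem. We determine which classes of filters come from subcolocales of the coframe $\Sl(L)$ of sublocales, for which frames every Raney extension does, and when each inclusion in the diagram is an equality. We then show that every coframe is a complete coHeyting subalgebra of the exact filters of a spatial frame, and also of the strongly exact filters, equivalently the sublocales, of a zero-dimensional frame. Finally, given countable choice, canonical extensions of frames all satisfy the frame law if and only if the Prime Ideal Theorem holds.
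\end{abstract}

\par\noindent\rule{\textwidth}{0.4pt}
\tableofcontents
\par\noindent\rule{\textwidth}{0.4pt}

\section{Introduction}

Canonical extensions were carried over from lattices to frames in \cite{Jak20}. Jakl and Suarez \cite{JS25} then recognised several lattices of sublocales as extensions of the same kind, each determined by a class of filters. Their main theorem concerns the regular, exact, strongly exact, completely prime and Scott-open filters of a frame $L$. With $\J$ standing for closure under intersections, it says that all arrows in
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[row sep=1em, column sep=1.5em]
\R(L) \rar[hook] & \Ex(L) \ar[hook]{rd} \\
&& \SE(L) \rar[hook] & \Fi(L) \\
\J(\CP(L)) \rar[hook] & \J(\SO(L)) \ar[hook]{ru}
\end{tikzcd}
\end{equation}
are subcolocale inclusions of coframes. It also identifies the four classes on the left with the fittings of familiar classes of sublocales, through the isomorphism of \cite{MPS20} between $\SE(L)$ and the coframe $\So(L)$ of fitted sublocales.

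This leaves three questions. Which other classes of filters have such a description? When are the inclusions equalities? Can anything stronger than the coframe law be asserted? Each has received a partial answer. Suarez studied the \emph{Raney extensions} of $L$, which are the subcolocales between $\Ex(L)$ and $\SE(L)$ \cite{Sua25}. She showed that those coming from subcolocales of $\Sl(L)$ are the \emph{proper} ones \cite{Sua26}, and that a subfit frame satisfies $\Ex(L)=\SE(L)$ exactly when it is scattered \cite{Sua24}. Arrieta \cite{Arr25} solved a problem from \cite{PPT19} by constructing a frame $L$ for which the lattice $\Sc(L)\cong\Ex(L)\op$ of joins of closed sublocales is not a coframe.

In this paper we answer the three questions for arbitrary frames.
\begin{itemize}
\item We extend Suarez's description to all classes of filters (Theorem~\ref{t:proper}) and isolate the only obstruction to properness, the \emph{singular} filters (Theorem~\ref{t:singular}). This characterises the frames all of whose Raney extensions are proper, and yields a Raney extension which is not.
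\item We characterise equality in the three inclusions of \eqref{eq:diagram} which involve $\SE(L)$, with no separation hypothesis (Theorem~\ref{t:collapse}). The other two were already understood.
\item We prove that \emph{every} coframe embeds, with all joins, all meets and the difference preserved, into each of
\[
\Ex(L_1),\qquad \Ex(L_2)=\SE(L_2),\qquad \SE(L_3)\cong\So(L_3)=\Sl(L_3)
\]
for some spatial $L_1$, scattered $L_2$ and zero-dimensional $L_3$ (Theorem~\ref{t:universal}).
\end{itemize}
The last of these is our main result. Arrieta's example refutes one infinitary identity for $\Ex(L)$. Our theorem refutes every identity that fails in some coframe, and does so for $\So(L)$ and $\Sl(L)$ as well. We also show that the embeddings cannot in general be isomorphisms.

Lastly, we consider the canonical extension $\J(\SO(L))$. It is a coframe without any use of choice \cite{JS25}, and it is constructively a frame when $L$ is stably locally compact \cite{Jak20}. Theorem~\ref{t:pit} shows that stability cannot be dropped.

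\section{Preliminaries on sublocales and filters}

For unexplained facts about frames we refer to \cite{PP12}. We work in ZFC, except in Section~\ref{s:choice}.

\subsection{Sublocales and subcolocales}

We write $\os(a)$ and $\cs(a)$ for the open and closed sublocales given by $a\in L$. A sublocale $S$ comes with a frame surjection $\nu_S\colon L\to S$, and $\nu_S(a)\le\nu_S(b)$ iff $S\cap\os(a)\sue\os(b)$. Every frame congruence is the kernel of some $\nu_S$. Intersecting with an open or closed sublocale preserves joins in $\Sl(L)$, and $S\cap\os(\bigvee A)=\bigvee_{a\in A}(S\cap\os(a))$. The least sublocale containing $a$ is the Boolean algebra $\bs(a)=\{x\to a\mid x\in L\}$. The \emph{fitting} $\fit(S)$ is the intersection of the open sublocales containing $S$.

A \emph{subcolocale} of a coframe $C$ is a subset closed under joins and under the differences $(\text{-})\smallsetminus c$ for $c\in C$. Call $\D\sue\Sl(L)$ \emph{$\cs$-stable} if it is closed under joins and under intersections with closed sublocales. The subcolocales of $\Sl(L)$ are the $\cs$-stable classes which are also closed under intersections with open sublocales \cite{Sua26}. The classes
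\[
\Sc(L),\quad \Sb(L),\quad \Ssp(L),\quad \Sk(L)
\]
of joins of closed, locally closed, one-point and compact sublocales are $\cs$-stable. The second is a subcolocale, namely the Booleanization of $\Sl(L)$.

A frame is \emph{subfit} if $a\le b$ whenever $a\vee c=1$ implies $b\vee c=1$ for all $c$. It is \emph{scattered} if $\Sl(L)$ is Boolean, that is, if $\Sb(L)=\Sl(L)$, and \emph{totally spatial} if $\Ssp(L)=\Sl(L)$. It is \emph{zero-dimensional} if its complemented elements generate it. Zero-dimensional frames are subfit and satisfy $\So(L)=\Sl(L)$.

\subsection{Filters}

The filters of $L$, including $L$ itself, form a coframe $\Fi(L)$ under reverse inclusion $\sqsubseteq$. Its joins are intersections. Put
\[
(F:a)=\{x\mid x\vee a\in F\}.
\]
Since $F\smallsetminus G=\bigcap_{a\in G}(F:a)$, a class of filters is a subcolocale iff it is closed under intersections and under the maps $F\mapsto(F:a)$.

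A sublocale $S$ determines the filter $\stf(S)=\{a\mid S\sue\os(a)\}=\nu_S^{-1}(1)$, and
\begin{equation}\label{eq:fi}
\textstyle\stf(\bigvee_i S_i)=\bigcap_i\stf(S_i),\qquad \stf(S\cap\cs(a))=(\stf(S):a).
\end{equation}
By \cite{MPS20}, the strongly exact filters are precisely the filters $\stf(S)$, equivalently the preimages of $1$ under frame homomorphisms, and $\stf$ restricts to an isomorphism $\So(L)\cong\SE(L)$. This isomorphism takes $\fit[\D]$ to $\stf[\D]$. We have $\stf(S)=\bigcap_{a\in S}D_a$, where
\[
D_a=\stf(\bs(a))=\{x\mid x\to a=a\}.
\]
Note that $y\vee(y\to a)\in D_a$ for every $y$. The completely prime filters are the filters $D_p=\{x\mid x\nleq p\}$ with $p$ prime.

\begin{theorem}[{\cite[Sections 5 and 6]{JS25}}]\label{t:JS}
The arrows in \eqref{eq:diagram} are subcolocale inclusions, and
\begin{align*}
\R(L)&=\stf[\Sc(L)], & \Ex(L)&=\stf[\Sb(L)],\\
\J(\CP(L))&=\stf[\Ssp(L)], & \J(\SO(L))&=\stf[\Sk(L)].
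\end{align*}
The exact filters are the intersections of filters $\{x\mid y\le x\vee a\}$ with $a,y\in L$. The coframe $\R(L)$ is Boolean, and it equals $\Ex(L)$ iff $L$ is subfit.
\end{theorem}

\section{Subcolocales of filters}

\subsection{Proper subcolocales}

Let $\F$ be a subcolocale of $\Fi(L)$. For $F\in\F$ and $a\in L$, let $\gen{F,a}_\F$, or simply $\gen{F,a}$, be the intersection of the members of $\F$ that contain $F\cup\{a\}$. We call $\F$ \emph{proper} if, for all $F\in\F$ and $A\sue L$,
\begin{equation}\label{eq:proper}
\textstyle\bigvee A\in F\quad\text{implies}\quad F=\bigcap_{a\in A}\gen{F,a}.
\end{equation}
Substituting $\gen{F,\bigvee A}$ for $F$ gives the equivalent form
\begin{equation}\label{eq:proper2}
\textstyle\gen{F,\bigvee A}=\bigcap_{a\in A}\gen{F,a}.
\end{equation}
For a Raney extension, this says that joins of principal filters distribute over binary meets in $\F$. That is the condition of \cite{Sua26}, called admissibility in the journal version.

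Item 1 below reformulates a criterion from \cite{Sua26}. Item 2, and the use of congruences to prove it, are due to that paper in the case of Raney extensions. Here $\F$ need not contain the principal filters, and strong exactness is a conclusion of item 2.

\begin{theorem}\label{t:proper}
Let $\F\sue\Fi(L)$.
\begin{enumerate}
\item $\F$ is a subcolocale of $\SE(L)$ iff $\F=\stf[\D]$ for a $\cs$-stable class $\D$.
\item $\F$ is a proper subcolocale of $\Fi(L)$ iff $\F=\stf[\D]$ for a subcolocale $\D$ of $\Sl(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both directions of item 1 follow from \eqref{eq:fi}, taking $\D=\stf^{-1}[\F]$ for the forward one.

For item 2, let $\D$ be a subcolocale, $S\in\D$ and $\bigvee A\in F=\stf(S)$. Then $S=\bigvee_{a\in A}(S\cap\os(a))$, and $\stf(S\cap\os(a))$ is a member of $\stf[\D]$ containing $F\cup\{a\}$. Hence
\[
\textstyle F\sue\bigcap_{a\in A}\gen{F,a}\sue\bigcap_{a\in A}\stf(S\cap\os(a))=F.
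\]

Conversely, let $\F$ be proper and put $\D=\{S\mid \stf(S\cap\os(a))\in\F\text{ for all }a\}$. This is a subcolocale by \eqref{eq:fi}, and $\stf[\D]\sue\F$. Fix $F\in\F$ and write $a\sim b$ if $\gen{F,a}=\gen{F,b}$. This relation respects joins by \eqref{eq:proper2}. It respects binary meets because $\gen{F,a\wedge b}$ is the smallest set in $\F$ containing $\gen{F,a}\cup\gen{F,b}$. So it is the kernel of some $\nu_S$, and
\begin{equation}\label{eq:SF}
S\cap\os(a)\sue\os(b)\iff a\sim a\wedge b\iff b\in\gen{F,a}.
\end{equation}
Thus $\stf(S\cap\os(a))=\gen{F,a}$ for all $a$. It follows that $S\in\D$ and $\stf(S)=F$.
\end{proof}

\subsection{Singular filters}

Call $a\in L$ \emph{negligible} for a filter $G$ if $(G:a)=G$. Call $G$ \emph{singular} if $G\neq L$ and $G$ contains the join of its negligible elements. For instance, a prime filter is singular iff it is not completely prime.

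\begin{theorem}\label{t:singular}
Let $\mathcal P\sue\mathcal Q$ be subcolocales of $\Fi(L)$, with $\mathcal P$ proper. All subcolocales between $\mathcal P$ and $\mathcal Q$ are proper iff every singular member of $\mathcal Q$ lies in $\mathcal P$.
\end{theorem}
\begin{proof}
Assume the condition on singular filters, and let $\F$ lie between $\mathcal P$ and $\mathcal Q$. Suppose that \eqref{eq:proper} fails, so that $\bigvee A\in F\in\F$ and some $b\notin F$ belongs to $\gen{F,a}_\F$ for all $a\in A$. The filter $G=(F:b)\in\F$ contains $F$ and omits $b$.

Every $a\in A$ is negligible for $G$. Indeed, if $x\vee a\in G$, then $(F:x\vee b)$ is a member of $\F$ containing $F\cup\{a\}$. It therefore contains $b$, which means that $x\in G$. Hence $G$ is singular, and so $G\in\mathcal P$. Now $b\in\gen{F,a}_\F\sue\gen{G,a}_{\mathcal P}$ for all $a\in A$, and properness of $\mathcal P$ gives $b\in G$, a contradiction.

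Conversely, let $G\in\mathcal Q$ be singular, with set of negligible elements $A$. The class
\[
\F=\J(\mathcal P\cup\{(G:y)\mid y\in L\})
\]
is a subcolocale between $\mathcal P$ and $\mathcal Q$ containing $G$. If $(G:y)$ contains some $a\in A$, then $y\in(G:a)=G$ and so $(G:y)=L$. Therefore every member of $\F$ meeting $A$ belongs to $\mathcal P$. If $\F$ is proper, we obtain $G=\bigcap_{a\in A}\gen{G,a}_\F\in\mathcal P$.
\end{proof}

\begin{corollary}\label{c:raney}
For a frame $L$:
\begin{enumerate}
\item All Raney extensions of $L$ are proper iff every singular strongly exact filter is exact.
\item Every subcolocale of $\So(L)$ is $\fit[\D]$ for a subcolocale $\D$ of $\Sl(L)$ iff every fitted sublocale is the fitting of a subfit sublocale.
\end{enumerate}
\end{corollary}
\begin{proof}
For item 1, take $\mathcal Q=\SE(L)$ and $\mathcal P=\Ex(L)=\stf[\Sb(L)]$, which is proper by Theorem~\ref{t:proper}.

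Taking $\mathcal P=\{L\}$ instead, the left side of item 2 says that no strongly exact filter is singular. If $S$ is subfit, then $\nu_S$ sends every element negligible for $\stf(S)$ to the bottom of $S$. The same then holds for their join, so $\stf(S)$ is not singular. This proves the implication from right to left.

Conversely, assume the left side and let $F\in\SE(L)$. The subcolocale $\J(\{(F:y)\mid y\in L\})$ is then proper. By \eqref{eq:SF} there is $S$ with $\stf(S)=F$ such that $\nu_S(a)\le\nu_S(b)$ iff $a\vee y\in F$ implies $b\vee y\in F$ for all $y$. This says that $S$ is subfit.
\end{proof}

\begin{example}
Let $L$ be the Scott topology on the powerset of $\omega$, generated by the sets $V_n=\{X\mid n\in X\}$. Let $G$ consist of the opens containing every tail $X_k=\{k,k+1,\dots\}$. It is an intersection of completely prime filters, hence strongly exact. If $U\cup V_n\in G$, then $X_k\in U$ for $k>n$, and so for all $k$ because $U$ is an upset. Thus each $V_n$ is negligible. As $\bigcup_nV_n\in G$ and $\emptyset\notin G$, the filter $G$ is singular.

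Suppose $G\sue\{x\mid y\le x\vee a\}$. A finite set $X\in y$ lies outside $\bigcup_{n\ge k}V_n\in G$ for large $k$, so $X\in a$. Opens are determined by their finite members, so $y\le a$. By Theorem~\ref{t:JS}, the only exact filter containing $G$ is $L$.

Hence $L$ has a Raney extension which is not proper. In particular, the distributivity axiom added to the definition of \cite{Sua25} in \cite{BMRS25,BRSW25}, to obtain the correspondence with McKinsey--Tarski algebras, is not redundant.
\end{example}

\section{Equalities between classes of filters}

Different $\cs$-stable classes may have the same filters. Their Boolean sublocales, however, can be recovered.

\begin{lemma}\label{l:rigid}
If $\stf(S)=D_a$, then $S\cap\cs(a)=\bs(a)$.
\end{lemma}
\begin{proof}
Put $y=\nu_S(a)$. Since $a\le y\to a$ and $\nu_S(a)=\nu_S(y)$, we have $\nu_S(y\to a)=\nu_S(y\vee(y\to a))=1$. So $y\to a\in D_a$ and $y\le(y\to a)\to a=a$. Hence $a\in S$ and $\bs(a)\sue S\cap\cs(a)$.

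Now let $z\in S$ with $z\ge a$. As $d=z\vee(z\to a)\in\stf(S)$, we get
\[
z=d\to z=(z\to a)\to z\ge(z\to a)\to a\ge z.
\]
Thus $z\in\bs(a)$.
\end{proof}

The next fact should be compared with the essential subcolocales of \cite{Sua26}.

\begin{proposition}\label{p:top}
A $\cs$-stable class $\D$ satisfies $\stf[\D]=\SE(L)$ iff $\D=\Sl(L)$.
\end{proposition}
\begin{proof}
If $\stf[\D]$ contains every $D_a$, then $\D$ contains every $\bs(a)$ by Lemma~\ref{l:rigid}. Every sublocale is a join of these. The converse holds because $\SE(L)=\stf[\Sl(L)]$.
\end{proof}

\begin{theorem}\label{t:collapse}
For a frame $L$:
\begin{enumerate}
\item $\Ex(L)=\SE(L)$ iff $L$ is scattered.
\item $\J(\SO(L))=\SE(L)$ iff $L$ is totally spatial.
\item $\SE(L)=\Fi(L)$ iff $\J(\CP(L))=\Fi(L)$ iff every element of $L$ is a meet of finitely many primes.
\end{enumerate}
\end{theorem}
\begin{proof}
Items 1 and 2 are Proposition~\ref{p:top} for $\Sb(L)$ and $\Ssp(L)$. For item 2 we also use the well-known equality $\J(\SO(L))=\J(\CP(L))$, recalled in Lemma~\ref{l:pit}.

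For item 3, assume that every filter is strongly exact. We claim that each $\bs(a)$ is finite. Otherwise this Boolean algebra has an infinite disjoint sequence, that is, elements $x_n>a$ with $x_n\wedge x_m=a$ for $n\ne m$. Form $y_n=\bigvee_{m\ge n}x_m$ in $L$. The filter generated by the $y_n$ omits $a$, and equals $h^{-1}(1)$ for a frame homomorphism $h$. But $h(x_n)=h(x_n\wedge y_{n+1})=h(a)$ for all $n$, so $h(a)=h(y_0)=1$, a contradiction. Hence $a$ is the meet of the finitely many coatoms of $\bs(a)$, and these are prime in $L$.

Next, assume that every element is a finite meet of primes. If a filter $F$ omits $a$, it omits some prime $p\ge a$, and then $F\sue D_p$ and $a\notin D_p$. So $\J(\CP(L))=\Fi(L)$, which implies $\SE(L)=\Fi(L)$.
\end{proof}

Together with Theorem~\ref{t:JS} and Lemma~\ref{l:pit}, this decides equality for every arrow of \eqref{eq:diagram}. Item 1 says that a frame, subfit or not, has a unique Raney extension iff it is scattered.

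\section{Embedding coframes into coframes of filters}

A \emph{complete embedding} of frames is an injective map preserving all joins, all meets and the Heyting implication. For coframes we use the dual notion. Throughout this section $M$ is a non-trivial frame and $\kappa=|M|+\aleph_0$. We first embed $M$ completely into a frame $Z$ built from a tree, and then realise $Z\op$ as a coframe of filters.

\subsection{A labelled tree}

A \emph{label} is a pair $(m,n)\in M\times M$ with $m\nleq n$. We use labels as in the representations of frames by sets with two preorders \cite{BH16,Mas23}. Define a tree $T$ of height $\omega$ whose root has label $(1,0)$, and in which a node $t$ with label $(m_t,n_t)$ has
\begin{itemize}
\item $\kappa$ many \emph{ordinary children} with label $(m,n)$, for each label with $m\le m_t$ and $n\ge n_t$;
\item one \emph{special child} $t^*$, with label $(m_t,0)$.
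\end{itemize}
Each node has exactly $\kappa$ ordinary children, and $|T|=\kappa$.

Let $T_t$ consist of $t$ and all its descendants. Let $[t]\sue T_t$ consist of $t$ and the nodes reached from it by ordinary steps only. The \emph{rank} $\rk(t)$ is the number of special steps from the root to $t$. The sets $[s]$, where $s$ is the root or a special child, are the \emph{sheets}. They partition $T$, the rank is constant on each of them, and each $T_{t^*}$ is a union of sheets.

A set $U\sue T$ is \emph{full} if $t\in U$ implies $T_{t^*}\sue U$. The least full set containing $O\sue T$ is
\[
\textstyle\widehat O=O\cup\bigcup_{t\in O}T_{t^*}.
\]
For example, $\widehat{[t]}=T_t$.

Call a topology on $T$ \emph{suitable} if it has a base of clopen sets, every $[t]$ is clopen, and
\begin{itemize}
\item[(P)] every neighbourhood of a node $t$ meets $[u]$ for all but finitely many ordinary children $u$ of $t$.
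\end{itemize}
The topology $\tau_0$ generated by the sets $[t]$ and their complements is suitable. In fact, a $\tau_0$-neighbourhood of $t$ \emph{contains} all but finitely many of these $[u]$. This is because $[v]$ contains $[t]$ if $t\in[v]$, and otherwise meets at most one such $[u]$.

Fix a suitable topology. It is Hausdorff and has no isolated points, so finite sets are nowhere dense. If $O$ is a clopen subset of a sheet, then $\widehat O$ is clopen. Let $B$ be the complete Boolean algebra of regular open sets, with complement $\neg$. For open $U$, let $|U|\in B$ be the interior of the closure of $U$. This defines a frame homomorphism onto $B$, so
\[
Z=\{\,|U| \;:\; U\text{ is open and full}\,\}
\]
is a subframe of $B$.

\begin{proposition}\label{p:embed}
There is a complete embedding $\iota\colon M\to Z$.
\end{proposition}
\begin{proof}
The set $U_m=\{t\mid m_t\le m\}$ contains $T_t$ whenever it contains $t$, so it is open and full. Put $\iota(m)=|U_m|$. This map is monotone.

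Let $t\in U_{\bigvee A}$. Since $m_t\nleq n_t$, the frame law gives $a\in A$ with $m_t\wedge a\nleq n_t$. Infinitely many ordinary children $u$ of $t$ have label $(m_t\wedge a,n_t)$, and they satisfy $[u]\sue U_a$. By (P), $t$ is in the closure of $U_a$. Hence $\iota$ preserves joins.

Next, for $U$ open and full, we claim that
\begin{equation}\label{eq:heyting}
|U|\wedge\iota(m)\le\iota(n)\iff U\sue U_{m\to n}.
\end{equation}
The right side gives $U\cap U_m\sue U_n$, and so implies the left. If the right side fails, take $t\in U$ with $m_t\wedge m\nleq n$. Then $t^*$ has an ordinary child $u$ with label $(m_t\wedge m,n)$, and $[u]\sue U\cap U_m$ by fullness. Every $v\in[u]$ has $m_v\nleq n_v$ and $n_v\ge n$, so $[u]$ is disjoint from $U_n$. Thus the left side fails too.

Taking $m=1$ in \eqref{eq:heyting}, we see that $|U|\le\iota(n)$ iff $U\sue U_n$. Since $U_{\bigwedge A}=\bigcap_{a\in A}U_a$, the map $\iota$ preserves meets. Now \eqref{eq:heyting} also says that $\iota(m\to n)$ is the implication $\iota(m)\to\iota(n)$ of $Z$. Finally, taking $U=T$ and looking at the root, $\iota(m)\le\iota(n)$ implies $m\le n$.
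\end{proof}

\subsection{Filters of subframes of $B$}

For a subframe $L$ of $B$ and $b\in B$, put $N(b)=\{x\in L\mid b\le x\}$. Let $\N(L)$ be the set of these filters, ordered by $\sqsubseteq$. It is closed under intersections, since $N(\bigvee_ib_i)=\bigcap_iN(b_i)$. Also $\N(L)\sue\SE(L)$, since $x\mapsto x\wedge b$ is a frame homomorphism $L\to\dn b$. We consider three conditions on $L$.
\begin{itemize}
\item[(L1)] If $x\in L$ meets $T_{t^*}$, then $t$ is in the closure of $x$. Equivalently, $\neg x$ is full for every $x\in L$.
\item[(L2)] Every element of $Z$ is a join of elements $\neg x$ with $x\in L$.
\item[(L3)] Let $O$ be a clopen subset of a sheet of rank $\ell$, and let $a,y\in L$ be such that $y\wedge\neg a$ contains no node of rank less than $\ell$. Then some $w\in L$ satisfies $O\le w$ and $w\wedge y\le\widehat O\vee a$.
\end{itemize}

\begin{lemma}\label{l:N}
If $L$ satisfies (L1) and (L2), then $\N(L)\cong Z\op$. If it also satisfies (L3), then $\N(L)=\SE(L)$.
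\end{lemma}
\begin{proof}
Infinite meets in this proof are taken in $B$. By (L1) and (L2), the elements $\neg z$ with $z\in Z$ are exactly the meets of subsets of $L$. Such a meet $b$ equals $\bigwedge N(b)$, and $N(b)=N(\bigwedge N(b))$ for every $b\in B$. So $z\mapsto N(\neg z)$ is an isomorphism $Z\op\to\N(L)$.

Assume (L3). It suffices to show, for $a\in L$ and $b=\bigwedge D_a$, that $N(b)\sue D_a$, since then $D_a=N(b)$. Let $x\in L\setminus D_a$ and let $y=x\to a$, computed in $L$. Then $y\wedge\neg a\neq0$. Choose a sheet $[s]$ of least rank meeting $y\wedge\neg a$, and put $c=[s]\wedge y\wedge\neg a$.

We claim that $c\le b$. If not, there are $d\in D_a$ and a non-empty clopen $O\le c\wedge\neg d$. By (L1), $\widehat O\wedge d=0$. For $w$ as in (L3) we get $w\wedge y\wedge d\le a$, and hence $w\wedge y\le d\to a=a$. This contradicts $O\le w\wedge y\wedge\neg a$.

So $0\ne c\le b$, whereas $c\wedge x=0$. Thus $x\notin N(b)$.
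\end{proof}

\subsection{A spatial frame and a scattered frame}

In this subsection the topology is $\tau_0$, so that every element of $B$ is a join of sets $[t]$. Say that $x\in B$ \emph{almost covers} $t$ if $[u]\le x$ for all but finitely many ordinary children $u$ of $t$. Define
\begin{align*}
L_1&=\{x\in B\mid x\text{ almost covers $t$ whenever $x$ meets }T_t\},\\
L_2&=\{x\in B\mid x\text{ almost covers $t$ whenever $x$ meets }T_{t^*}\}.
\end{align*}
The elements almost covering $t$ form a filter of $B$, and a join meets an open set only if one of its terms does. Hence $L_1\sue L_2$ are subframes of $B$.

\begin{proposition}\label{p:L12}
The frame $L_1$ is spatial, $L_2$ is scattered, and
\[
\Ex(L_1)\cong Z\op\cong\Ex(L_2)=\SE(L_2).
\]
\end{proposition}
\begin{proof}
Let $L$ be either frame. Condition (L1) follows from (P). Next, $\neg T_v\in L_1$ for every node $v$. Indeed, if $\neg T_v$ meets $T_t$, then $t\notin T_v$, and so $T_v$ meets $[u]$ for at most one ordinary child $u$ of $t$. For $U$ open and full, $|U|$ is the join of the sets $T_v$ with $[v]\sue U$. This proves (L2), so $\N(L)\cong Z\op$.

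Since $\{x\in L\mid y\le x\vee a\}=N(y\wedge\neg a)$, Theorem~\ref{t:JS} gives $\Ex(L)\sue\N(L)$. The clopen set $o_k=\{t\mid\rk(t)<k\}$ is in $L_1$, as it contains $[t]$ whenever it meets $T_t$. Because $[t]=o_{\rk(t)+1}\wedge T_t$, each $N([t])$ is exact. Every $N(b)$ is an intersection of these, so $\Ex(L)=\N(L)$.

For each $t$, the set $\{x\in L_1\mid x\text{ meets }T_t\}$ is a completely prime filter of $L_1$. If $y\nleq a$ in $L_1$, choose $[t]\le y\wedge\neg a$. Then $T_t\le\neg a$ by (L1), so this filter contains $y$ and omits $a$. Hence $L_1$ is spatial.

Finally, $L_2$ satisfies (L3) with $w=o_\ell\cup O$. Indeed, if $w$ meets $T_{t^*}$, then $\rk(t)<\ell$ and $[t]\le w$, so $w\in L_2$. Moreover $o_\ell\wedge y\le a$ by the hypothesis of (L3). Thus $\SE(L_2)=\N(L_2)=\Ex(L_2)$, and $L_2$ is scattered by Theorem~\ref{t:collapse}.
\end{proof}

\subsection{A zero-dimensional frame}

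We now need a finer topology. We obtain it by adjusting an independent family on nowhere dense sets, adapting the method of \cite{JSS06}.

\begin{lemma}\label{l:nodec}
There is a suitable topology on $T$ in which every nowhere dense set is closed.
\end{lemma}
\begin{proof}
A \emph{cell} of an indexed family of subsets of $T$ is a finite intersection of members and complements of members, with distinct indices. Call the family \emph{good} if every cell meets every $[t]$. Let $\lambda=2^\kappa$. By Hausdorff's theorem there is an independent family $(A_\alpha)_{\alpha<\lambda}$ of subsets of $\kappa$. Enumerate the ordinary children of each node by $\kappa$, and let $E_\alpha$ be the set of all ordinary children whose number lies in $A_\alpha$. The family $(E_\alpha)_{\alpha<\lambda}$ is good.

List the pairs $(Y,t)$ with $Y\sue T$ and $t\in T\setminus Y$ as $(Y_\alpha,t_\alpha)_{\alpha<\lambda}$, each occurring cofinally often. We define sets $X_\alpha$ recursively. Let $\tau_\alpha$ be generated by $\tau_0$, the $X_\beta$ with $\beta<\alpha$, and their complements. Put
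\[
X_\alpha=\begin{cases}(E_\alpha\setminus Y_\alpha)\cup\{t_\alpha\}&\text{if $Y_\alpha$ is $\tau_\alpha$-nowhere dense,}\\ E_\alpha&\text{otherwise.}\end{cases}
\]

We show by induction on $\alpha\le\lambda$ that the $X_\beta$ with $\beta<\alpha$, together with the $E_\gamma$ with $\gamma\ge\alpha$, form a good family. Limit stages are immediate, as a cell involves finitely many indices. Assume the claim for $\alpha<\lambda$. Every non-empty $\tau_\alpha$-open set contains $[t]\cap K$ for some $t$ and some cell $K$ of $(X_\beta)_{\beta<\alpha}$. So all cells of $(E_\gamma)_{\gamma\ge\alpha}$ are $\tau_\alpha$-dense. In particular $\tau_\alpha$ has no isolated points, and $X_\alpha$ differs from $E_\alpha$ by a $\tau_\alpha$-nowhere dense set. These cells therefore remain dense when $E_\alpha$ is replaced by $X_\alpha$. They then meet each of the non-empty $\tau_\alpha$-open sets $[t]\cap K$, which is the claim for $\alpha+1$.

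The topology $\tau_\lambda$ is generated by clopen sets, and it satisfies (P) because $(X_\beta)_{\beta<\lambda}$ is good. So it is suitable. Let $Y$ be $\tau_\lambda$-nowhere dense and $t\notin Y$. The complement $U$ of the closure of $Y$ is a union of at most $\kappa$ basic open sets. As $\lambda$ has cofinality greater than $\kappa$, the set $U$ is $\tau_\alpha$-open for all large $\alpha<\lambda$. It is also $\tau_\alpha$-dense, since $\tau_\alpha\sue\tau_\lambda$. Choose such an $\alpha$ with $(Y_\alpha,t_\alpha)=(Y,t)$. Then $X_\alpha$ is a neighbourhood of $t$ disjoint from $Y$.
\end{proof}

For the rest of this subsection, $B$ and $Z$ refer to this topology. The next step is modelled on Fedorchuk's resolutions (see \cite{Wat92}), with $T_{t^*}$ taking the place of the point $t$.

For each node $t$, fix a map $g_t$ from its ordinary children to $T_{t^*}$ which takes every value infinitely often. Define $r_t\colon T\to T_{t^*}$ by
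\[
r_t(v)=\begin{cases}v&\text{if }v\in T_{t^*},\\ g_t(u)&\text{if $v\in T_u$ for an ordinary child $u$ of $t$},\\ t^*&\text{otherwise.}\end{cases}
\]
Let $[s]$ be a sheet of rank $\ell$. The path to $s$ determines nodes $s_0,\dots,s_\ell=s$ and \emph{turning nodes} $t_0,\dots,t_{\ell-1}$, where $s_0$ is the root, $t_k\in[s_k]$ and $s_{k+1}=t_k^*$. Put $R_s=r_{t_{\ell-1}}\circ\dots\circ r_{t_0}\colon T\to T_s$. For clopen $O\sue[s]$, put
\[
V_s(O)=R_s^{-1}[\widehat O]\setminus\{t_0,\dots,t_{\ell-1}\}.
\]

\begin{lemma}\label{l:V}
With this notation:
\begin{enumerate}
\item $V_s(O)$ is open and full, and $V_s(O)\cap T_s=\widehat O$.
\item $V_s(O)$ and $V_s([s]\setminus O)$ partition $T\setminus\{t_0,\dots,t_{\ell-1}\}$.
\item If $u$ is an ordinary child of $t_k$ and $g_{t_k}(u)\in V_s(O)$, then $T_u\sue V_s(O)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $r_{t_0},\dots,r_{t_{k-1}}$ fix $T_{s_k}$ pointwise. For $k=\ell$ this gives $V_s(O)\cap T_s=\widehat O$. The complement of $T_s\cup\{t_0,\dots,t_{\ell-1}\}$ is the union, over $k<\ell$, of the sets $\widehat{[s_k]\setminus[t_k]}$ and the sets $T_u$ for $u$ an ordinary child of $t_k$. Each of these is open and full, and $r_{t_k}$, hence $R_s$, is constant on it. This proves item 1. Item 2 holds because $\widehat O$ and $\widehat{[s]\setminus O}$ partition $T_s$. Item 3 holds because the value of $R_s$ on $T_u$ is $R_s(g_{t_k}(u))$.
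\end{proof}

Let $L_3$ be the subframe of $B$ generated by all the elements $|V_s(O)|$.

\begin{proposition}\label{p:L3}
The frame $L_3$ is zero-dimensional and $\SE(L_3)\cong Z\op$.
\end{proposition}
\begin{proof}
By items 1 and 2 of Lemma~\ref{l:V}, $L_3\sue Z$ and each generator is complemented in $L_3$. It remains to verify the hypotheses of Lemma~\ref{l:N}.

(L1) It suffices to consider a finite intersection $V$ of sets $V_s(O)$ containing a node $v\in T_{t^*}$, and to show that $t$ is in the closure of $V$. Take one of the sets $V_s(O)$. If $t$ is a turning node of $s$, then $V_s(O)$ contains $[u]$ whenever $g_t(u)=v$. If not, then $t\in V_s(O)$, because otherwise $t$, and hence $v$, would lie in the full set $V_s([s]\setminus O)$. Thus $t$ has a neighbourhood $W$ such that $W\cap[u]\sue V$ for the infinitely many $u$ with $g_t(u)=v$. By (P), every neighbourhood of $t$ meets $V$.

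(L2) Every open full set is a union of sets $\widehat O$ with $O$ a clopen subset of a sheet $[s]$. So it suffices to show that $\neg\widehat O\in L_3$. Consider $V_s([s]\setminus O)$ together with all $V_{s_k}(O')$, where $k<\ell$ and $O'\sue[s_k]$ is a clopen set omitting $t_k$. By Lemma~\ref{l:V}.1 these sets are disjoint from $\widehat O$. They cover every node outside $\widehat O$, except possibly the finitely many turning nodes of $s$. Hence the corresponding generators have join $\neg\widehat O$.

(L3) Let $O\sue[s]$ and $a,y$ be as in (L3). By (L1) and $L_3\sue Z$, we have $\neg y\vee a=|U|$ for an open full set $U$. For $k<\ell$ the hypothesis gives $[s_k]\le|U|$. So $[s_k]\setminus(U\cup\{t_k\})$ is nowhere dense, and therefore closed by Lemma~\ref{l:nodec}. Choose a clopen neighbourhood $O_k\sue[s_k]$ of $t_k$ with $O_k\setminus\{t_k\}\sue U$, and put
\[
\textstyle V=V_s(O)\cap\bigcap_{k<\ell}V_{s_k}(O_k).
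\]
Then $O\sue V$, since $O\sue T_{t_k^*}\sue\widehat{O_k}$ for each $k$.

Given $v\in V$, let $k\le\ell$ be largest with $v\in T_{s_k}$. If $k=\ell$, then $v\in\widehat O$. Otherwise $v\in\widehat{O_k}$, while $v\ne t_k$ and $v\notin T_{t_k^*}$, so $v\in\widehat{O_k\setminus\{t_k\}}\sue U$. Thus $V\sue\widehat O\cup U$, and $w=|V|\in L_3$ satisfies $w\wedge y\le\widehat O\vee a$.
\end{proof}

\subsection{Universality}

\begin{theorem}\label{t:universal}
For every coframe $C$ there are a spatial frame $L_1$, a scattered frame $L_2$ and a zero-dimensional frame $L_3$ such that $C$ embeds completely into each of
\[
\Ex(L_1),\qquad \Ex(L_2)=\SE(L_2)\cong\So(L_2),\qquad \SE(L_3)\cong\So(L_3)=\Sl(L_3).
\]
\end{theorem}
\begin{proof}
If $C$ is trivial, take trivial frames. Otherwise apply Propositions~\ref{p:embed}, \ref{p:L12} and \ref{p:L3} to $M=C\op$.
\end{proof}

Consequently, an identity in arbitrary joins, arbitrary meets and difference holds in all $\Ex(L)$, in all $\So(L)$ or in all $\Sl(L)$ only if it holds in all coframes. Since $\Sc(L)\cong\Ex(L)\op$ by \cite{BMP20}, we also obtain the following strengthening of the main result of \cite{Arr25}.

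\begin{corollary}
Every frame is isomorphic to a complete Heyting subalgebra of $\Sc(L)$ for some spatial $L$, and to one of $\Sl(L)\op$ for some zero-dimensional $L$.
\end{corollary}

The theorem is sharp in two senses. The embedding cannot be required to be onto, and the roles of $L_1$ and $L_3$ cannot be exchanged.

\begin{proposition}\hfill
\begin{enumerate}
\item The coframe of closed subsets of a convergent sequence $\omega\cup\{\infty\}$ is not isomorphic to any Raney extension, in particular not to any $\Ex(L)$ or $\SE(L)$.
\item If $L$ is subfit, the three-element chain does not embed completely into $\Ex(L)$.
\item If $L$ has a prime, no non-trivial atomless complete Boolean algebra embeds completely into $\SE(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In a Raney extension, the principal filters form a frame which is closed under finite meets and all joins, and which generates the extension under meets. Suppose the closed sets had such a subfamily. By compactness it would contain each clopen singleton $\{n\}$. The join of the even singletons and the join of the odd ones meet in $\{\infty\}$, contradicting the frame law.

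(2) Here $\Ex(L)$ is Boolean, so $1\smallsetminus x=1$ forces $x=0$. This fails in the chain.

(3) For a prime $p$ we have $D_p\sqsubseteq F$ iff $p\notin F$. The truth value of this statement gives a map $\SE(L)\to\mathbf 2$ preserving all meets and joins. A complete Boolean algebra with such a map has an atom.
\end{proof}

\section{Scott-open filters and the Prime Ideal Theorem}\label{s:choice}

In this final section we work in ZF. We write PIT for the statement that every non-trivial Boolean algebra has a prime ideal. The first lemma is well known.

\begin{lemma}\label{l:pit}
PIT implies that $\J(\SO(L))=\J(\CP(L))$, and that this lattice is a frame.
\end{lemma}
\begin{proof}
By a choice-free result of Johnstone \cite[Lemma 3.4]{Joh85}, a Scott-open filter $F$ is $\stf(S)$ for a compact sublocale $S$. If $a\notin F$, then $S\cap\cs(a)$ is a non-trivial compact frame. Under PIT such a frame has a prime $p$ \cite{Ban85}, and then $F\sue D_p$ and $a\notin D_p$. This proves the equality. Finally, $F\mapsto\{p\text{ prime}\mid p\notin F\}$ is an isomorphism from $\J(\CP(L))$ onto the frame of downsets of the poset of primes.
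\end{proof}

For the converse, let $A$ be a non-trivial Boolean algebra and $H=\Idl(A)$ its frame of ideals. Consider the subframe
\[
L_A=\{(x,I)\in H\times\Idl(H)\mid I\sue\dn x\}
\]
of $H\times\Idl(H)$. The elements $(\dn a,\{0\})$ with $a\in A$ are compact. So are the elements $(y,\dn y)$ with $y\in H$, because $(y,\dn y)\le(x,I)$ iff $y\in I$. Every element is a join of elements of these two kinds. Hence $L_A$ is algebraic, and in particular locally compact.

\begin{lemma}\label{l:noether}
If $\J(\SO(L_A))$ is a frame, then $A$ has a non-trivial quotient in which every ideal is principal.
\end{lemma}
\begin{proof}
With $D_k$ computed in $H$ for $k\in H$, the sets
\[
E=\{(x,I)\mid x=1\}\qquad\text{and}\qquad F_k=\{(x,I)\mid I\cap D_k\neq\emptyset\}
\]
are Scott-open filters of $L_A$. If $(x,I)\in F_x$, then some $d\le x$ satisfies $d\to x=x$, so $x=1$. Hence $\bigcap_kF_k\sue E$, that is, $E$ lies below the join of the $F_k$. As $E$ is not the bottom element, the frame law shows that its meet with some $F_k$ is not the bottom either. Thus a Scott-open filter $G\ne L_A$ contains $E\cup F_k$.

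The set $\varphi=\{a\in A\mid(\dn a,\{0\})\in G\}$ is a filter of $A$ omitting $0$. For $d\in D_k$ we have $(d,\{0\})=(d,\dn d)\wedge(1,\{0\})\in G$. By Scott-openness, $\varphi$ therefore meets every ideal $d\in D_k$. Let $q\colon A\to A/\varphi$ be the quotient map. If $c\in k$, then $\dn\neg c\vee k=1$, so $\dn\neg c\in D_k$ and $q(c)=0$.

Let $Y$ be an ideal of $A/\varphi$ and put $y=q^{-1}[Y]$. Since $y\vee(y\to k)\in D_k$, there are $a\in y$ and $b\in y\to k$ with $q(a\vee b)=1$. For $c\in y$ we have $c\wedge b\in k$, and so $q(c)\le q(a)$. Hence $Y=\dn q(a)$.
\end{proof}

\begin{theorem}\label{t:pit}
In ZF with countable choice, the following are equivalent.
\begin{enumerate}
\item PIT holds.
\item $\J(\SO(L))$ is a frame for every frame $L$.
\item $\J(\SO(L))$ is a frame for every algebraic frame $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:pit}, only the implication from item 3 to item 1 needs proof. By countable choice, an infinite Boolean algebra has a countably infinite subalgebra. That subalgebra contains an infinite sequence of pairwise disjoint non-zero elements, and these generate a non-principal ideal of the whole algebra. So the quotient in Lemma~\ref{l:noether} is finite. It has a prime ideal, whose preimage is a prime ideal of $A$.
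\end{proof}

PIT is not provable in ZF with dependent choice \cite{PS77}. Hence the choice-free theorem of Jakl and Suarez that $\J(\SO(L))$ is a coframe has no counterpart for the frame law, even for locally compact frames.

\end{document}
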